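\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\cN}{\mathcal N}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Noise-enhanced spreading of droplets for the stochastic thin-film equation}
\author{Claude}
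\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove spreading laws for the stochastic thin-film equation with quadratic mobility and spatially colored Stratonovich noise. Without noise, a droplet grows like $t^{1/6}$ in one dimension and like $t^{1/8}$ in two. With noise, we show that in two dimensions its diameter grows linearly in time. In one dimension, the mean width of a droplet of mass $m$ grows like $m^{1/3}t$ for $1\le t\le m^{-2/3}$, and at least like $t^{1/2}$ afterwards. These laws hold until the droplet reaches the size of the system. They establish, for this model, the enhancement of spreading predicted by Davidovitch, Moro and Stone. The proofs weight the mass and a family of concave entropies with functions that are carried by the stochastic flow of the noise.
\end{abstract}

\maketitle

\section{Introduction}

We study how fast the support grows for non-negative solutions of the stochastic thin-film equation
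\begin{equation}\label{sTFE}\tag{sTFE}
\begin{cases}\d u=-\diver(u^2\nabla\Delta u)\,\d t-\diver(u\circ\d W),\\ u(0)=u_0,\end{cases}
\end{equation}
on a torus $\T^d$ of side length $L$. Here $d\in\{1,2\}$ and $W$ is a spatially homogeneous, colored Wiener process. Equations of this type were proposed in \cite{DMS,GMR} for liquid films under thermal fluctuations, and the mobility $u^2$ corresponds to Navier slip. If $W=0$, a concentrated droplet of mass $m$ has size of order $(m^2t)^{1/(2d+4)}$ at time $t$, see \cite{Bernis,HS,Grun,Fischer}. This is the form that Tanner's law \cite{Tanner} takes for this mobility.

On the basis of simulations and a scaling argument, Davidovitch, Moro and Stone \cite{DMS} predicted that noise replaces Tanner's law by a faster power law for the mean size of the droplet. This is recorded as a conjecture in \cite{GK1}. Droplet solutions of \eqref{sTFE} have been constructed in \cite{GG,GK1,Sauerbrey}, but we know of no result on their spreading rate.

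Our starting point is an idea of Sauerbrey and Utley \cite{SU}. They obtained short-time results on the support of stochastic porous media equations by letting the cut-off functions move with the flow
\begin{equation}\label{flow}
\d\phi_t(x)=\circ\,\d W(t,\phi_t(x)),\qquad \phi_0(x)=x .
\end{equation}
We adapt this localization to \eqref{sTFE} and restart it at stopping times in order to reach long times. For every zero-contact angle solution, and with constants independent of $L$, we obtain the following.
\begin{enumerate}[label=(\Roman*)]
\item Relative to $\phi$, the support never recedes, and it advances continuously. For $d=1$, each contact point is a Brownian motion plus a monotone process.
\item For $d=1$, the mean width of a concentrated droplet is of order $m^{1/3}(t^{1/6}+t)$ for $t\le m^{-2/3}$. At later times it is at least of order $t^{1/2}$.
\item For $d=2$, the diameter of the droplet is of order $t$, both in mean and with high probability.
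\end{enumerate}
The growth in (II) and (III) stops when the size $L$ is reached.

These results have three limitations. First, \cite{DMS} concerns the no-slip mobility $u^3$ and spatially white noise, so we prove the predicted effect in a different model and make no claim about the exponents found there. Second, we measure the support, and not the region that carries most of the mass. Third, for $d=1$ and $t\gg m^{-2/3}$ our lower bound $t^{1/2}$ and upper bound $m^{1/3}t$ do not match. This range does not occur before saturation if $L\le m^{-1/3}$.

The paper is organized as follows. Section \ref{S:results} states the assumptions and results, and Section \ref{S:flows} collects facts about the flow. Section \ref{S:ineq} derives the localized mass identity and entropy inequality. We prove (I), (II) and (III) in Sections \ref{S:split}, \ref{S:1d} and \ref{S:2d}. Two calculus lemmas are deferred to the appendix.

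\subsection{Random localization at long times}

If $\eta$ is transported by $\phi$, the noise drops out of the evolution of $\int\eta u$. In \cite{SU} this is combined with localized $L^2$-estimates in expectation. The natural replacement for \eqref{sTFE} would be a weighted estimate of $\int|\nabla u|^2$, which is not known for the available solutions. We work instead with concave functions $F$ of the pulled-back density
\[
v=(u\circ\phi)\det D\phi .
\]
The evolution of $\int\vp F(v)$ contains no stochastic integral, so every estimate holds pathwise and can be started at any time. An entropy close to $\log v$ shows that the support of $v$ cannot shrink. The entropy $v^{3/4}$, combined with the local mass, shows that the support of $v$ obeys Tanner's law as long as the flow is locally close to the identity.

The spreading laws come from alternating capillary spreading with transport. For $d=1$, the width $\ell_t$ is a martingale plus an increasing process $A_t$. Put $\eps=m^{1/3}$. Below the correlation length, the martingale behaves like a geometric Brownian motion and typically compresses the droplet. Capillarity stops the compression at the width $\eps$, and doing so adds an amount of order $\eps$ to $A$ in each unit of time. This gives $\E\ell_t\approx\eps t$. For $d=2$, points of the droplet can overtake each other. Following whichever point is ahead produces a positive speed.

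\subsection{Other related literature}

Solutions of stochastic thin-film equations with an interface potential, which keeps them positive, were constructed in \cite{FG2,MG}. Nonlinear noise is treated in \cite{DGGG}, and white noise in \cite{GOS}. The closest earlier result on the support is due to Gr\"un and Klein \cite{GK3}. They prove finite speed of propagation for a class of equations with nonlinear noise and a sufficiently strong correction term, which does not contain \eqref{sTFE}. Like \cite{GSU,SU}, that work builds on the stochastic energy method of \cite{FG1}.

Our deterministic tools have well-known sources. The $\alpha$-entropies, and their use to exclude shrinking of the support, go back to \cite{BBDP,DGG}. Mass and entropy estimates were combined in \cite{DG} to treat measures as initial data. The iteration over scales in Proposition \ref{P:upper} follows the propagation of degeneracy of De Nitti and Fischer \cite{DF}, with an entropy in place of their weighted energy.

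Linear growth of sets that are passively carried by a stochastic flow in dimension $d\ge2$ is due to Cranston, Scheutzow and Steinsaltz \cite{CSS1,CSS2,SS}. The lower bound in Section \ref{S:2d} uses their idea of switching to a better placed point. The one-dimensional mechanism resembles the sticky behavior of diffusing tracers in a compressible flow \cite{GH}.

\subsection{Notation}

We fix $T<\infty$ and $L\ge8$, and write $\T^d=\R^d/L\Z^d$. Functions and sets on $\T^d$ are identified with periodic ones on $\R^d$. The filtration $(\F_t)$ satisfies the usual conditions, and $(\beta_k)$ are independent $\R^d$-valued $(\F_t)$-Brownian motions on $[0,\infty)$.

By $\supp$ we mean the essential support. Points of random compact sets are always chosen measurably, for instance by lexicographic order. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\eqsim$ depend only on the parameter $\Lambda$ introduced below. In particular, they do not depend on $L$, $T$, $u_0$ or the solution.

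\section{Precise statement of the main results}\label{S:results}

Fix $\Lambda\ge1$. We assume that the initial value is deterministic and satisfies
\begin{equation}\label{A1}\tag{A1}
0\le u_0\in H^1(\T^d),\qquad m:=\int u_0\in(0,\Lambda],\qquad \supp u_0\ne\T^d\text{ is connected}.
\end{equation}
Let $(g_k)_{k\in\Z^d}$ be the orthonormal basis of $L^2(\T^d)$ formed by products of sines and cosines. Let $\psi_k=\lambda_kg_k$, where $\lambda_k\ge0$ depends only on $(|k_1|,\dots,|k_d|)$. We assume
\begin{equation}\label{A2}\tag{A2}
W=\sum_k\psi_k\beta_k,\qquad \sum_k|D^j\psi_k|^2\le\Lambda\quad\text{for }0\le j\le5 .
\end{equation}
Then $\sum_k\psi_k(x)\psi_k(y)=Q(x-y)$ for an even function $Q$, and $\sum_k\psi_k\nabla\psi_k=0$. Finally, we require that
\begin{equation}\label{A3}\tag{A3}
Q(0)-Q(z)\ge\Lambda^{-1}\min\{1,\dist(z,L\Z^d)^2\}.
\end{equation}
For example, let $Q$ be the periodization of a non-zero, smooth, radial, positive definite function supported in the unit ball. Then \eqref{A2} and \eqref{A3} hold with the same $\Lambda$ for all $L\ge8$.

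The weak form of the thin-film operator is
\[
\cN(u,\vp)=\int_{\{u>0\}}|\nabla u|^2\nabla u\cdot\nabla\vp+u|\nabla u|^2\Delta\vp+2u\,D^2\vp(\nabla u,\nabla u)+u^2\nabla u\cdot\nabla\Delta\vp .
\]

\begin{defn}\label{D:sol}
A \emph{zero-contact angle solution} of \eqref{sTFE} is a non-negative, adapted process $u$ on $[0,T]$, continuous in $L^2(\T^d)$, such that almost surely:
\begin{enumerate}[label=(\roman*)]
\item $u\in L^\infty(0,T;H^1)$, $u^{11/16}\in L^4(0,T;W^{1,4})$ and $u^{11/8}\in L^2(0,T;H^2)$;
\item there is $g\in L^2(0,T)$ such that $|\cN(u(t),\vp)|\le g(t)\|\vp\|_{H^2}$ for a.e.\ $t$ and all smooth $\vp$;
\item for all smooth $\vp$ and all $t\in[0,T]$,
\[
\int u(t)\vp=\int u_0\vp+\int_0^t\Big(\cN(u,\vp)+\frac{Q(0)}2\int u\Delta\vp\Big)\d s+\sum_k\int_0^t\Big(\int u\psi_k\nabla\vp\Big)\cdot\d\beta_k .
\]
\end{enumerate}
\end{defn}

For every $T$, such a solution exists on a suitable stochastic basis. For $d=1$ this is \cite[Theorem 3.1]{GK1}, and for $d=2$ it is \cite[Theorem 1.3]{Sauerbrey} after rescaling the torus. In both cases we take $\alpha=-1/4$ and replace $W$ by $-W$. These theorems give (i) and (iii). For $d=1$, property (ii) follows from (i) by \eqref{N2} below. For $d=2$, it follows from the representation $\cN(u,\vp)=\int J\cdot\nabla\vp$ in \cite{Sauerbrey}, where $J\in L^2(0,T;L^{q'})$ and $q<\infty$.

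Uniqueness is not known. From now on, \eqref{A1}--\eqref{A3} hold and $u$ is \emph{any} zero-contact angle solution. We set
\[
\eps=m^{\frac1{d+2}},\qquad \nu=\frac1{2d+4},\qquad
\ell_t=\begin{cases}\text{length of }\supp u(t),&d=1,\\ \text{diameter of }\supp u(t)\text{ in }\T^2,&d=2.\end{cases}
\]
In this notation, Tanner's law reads $\ell_t\approx\eps t^\nu$. Our first result separates the effect of the flow from that of capillarity.

\begin{thm}\label{T:split}
Almost surely, the following holds.
\begin{enumerate}[label=(\roman*)]
\item The sets $S_t=\phi_t^{-1}(\supp u(t))$ are connected and increase with $t$. The map $t\mapsto S_t$ is $\nu$-H\"older continuous on $[0,T]$ in the Hausdorff distance.
\item If $d=1$, then $\supp u(t)$ is the image in $\T^1$ of an interval $[X_t^-,X_t^+]$ of length $\ell_t$, and
\[
X_t^\pm=X_0^\pm+\sum_k\int_0^t\psi_k(X^\pm_s)\,\d\beta_k\pm A_t^\pm ,
\]
where $A^\pm$ are continuous, adapted and non-decreasing, with $A_0^\pm=0$.
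\end{enumerate}
\end{thm}

The next two theorems are the spreading laws.

\begin{thm}\label{T:1d}
Let $d=1$. For all $t\in[0,T]$,
\begin{equation}\label{law1}
\min\big\{L,\ \ell_0+\eps t^{1/6}+\min\{\eps t,\sqrt t\}\big\}\ \lesssim\ \E\ell_t\ \lesssim\ \min\big\{L,\ \ell_0+\eps t^{1/6}+\eps t\big\}.
\end{equation}
In particular, the two sides are comparable for $t\le\eps^{-2}$, and for all $t$ if $L\le\eps^{-1}$. Moreover, for $R\in[\eps,L/2]$ and $t\in[1,T]$, the time $\tau_R=\inf\{t\in[0,T]:\ell_t\ge R\}$ (with $\inf\emptyset=\infty$) satisfies
\begin{equation}\label{hit}
\P(\tau_R>t)\lesssim\frac{R/\eps+R^2}{t},\qquad \P(\tau_R\le t)\lesssim\frac{\ell_0+\eps t}{R}.
\end{equation}
\end{thm}

\begin{thm}\label{T:2d}
Let $d=2$, $m\ge\Lambda^{-1}$ and $\ell_0\le\Lambda$. For all $t\in[1,T]$,
\[
\E\ell_t\eqsim t\wedge L,\qquad \P\big(c\,(t\wedge L)\le\ell_t\le C\,(t\wedge L)\big)\ge1-\frac{C}{t\wedge L}.
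\]
\end{thm}

To illustrate Theorem \ref{T:1d}, take a small droplet with $\ell_0\approx\eps\ll1$ on a large torus. Without noise, it needs a time of order $(R/\eps)^6$ to reach a width $R\gg\eps$. By \eqref{hit}, with noise the typical time is of order $R/\eps$ if $R\le\eps^{-1}$, and at most of order $R^2$ for larger $R$. So the enhancement affects typical paths as well as the mean.

\section{Preliminaries on the stochastic flow}\label{S:flows}

By \eqref{A2}, equation \eqref{flow} has the It\^o form $\d\phi_t=\sum_k\psi_k(\phi_t)\,\d\beta_k$. We use the following facts from \cite[Chapter 4]{Kunita}; see \cite[Section 3]{SU} for the periodic setting.

The maps $\phi_t$ are $C^4$-diffeomorphisms of $\R^d$ that commute with translations by $L\Z^d$. They and their inverses depend continuously on $t$ in $C^4$. Write $\phi_{s,t}=\phi_t\circ\phi_s^{-1}$. If $s$ is a finite stopping time, then $(\phi_{s,s+t})_{t\ge0}$ is independent of $\F_s$ and has the law of $(\phi_t)_{t\ge0}$. For smooth $\vp$, the function $\eta(t)=\vp\circ\phi_t^{-1}$ solves the stochastic transport equation
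\begin{equation}\label{sTE}
\d\eta=\frac{Q(0)}2\Delta\eta\,\d t-\sum_k\psi_k\nabla\eta\cdot\d\beta_k .
\end{equation}

\begin{defn}
The flow is \emph{tame on $[s,s']\times B$}, where $B$ is a ball of radius at most $2$, if
\[
\|\phi_{s,t}-\id\|_{C^3(B)}\le\tfrac12\qquad\text{for all }t\in[s,s'].
\]
Here the norm is the largest supremum of the operator norms of the derivatives of order $0$ to $3$. We set
\[
\sigma(s,y)=\inf\big\{t\ge0:\|\phi_{s,s+t}-\id\|_{C^3(B_2(y))}\ge\tfrac12\big\}.
\]
\end{defn}

A tame flow changes distances in $B$ by a factor between $1/2$ and $3/2$. The function $a=\det D\phi_{s,t}^{-1}$ then satisfies, on $\phi_{s,t}(B)$,
\begin{equation}\label{tame}
a\eqsim1,\qquad |\nabla a|+|D^2a|+|D\phi_{s,t}^{-1}|+|D^2\phi_{s,t}^{-1}|\lesssim1 .
\end{equation}
By uniform continuity, there is a random $\delta_*>0$ such that the flow is tame on $[s,s+\delta_*]\times B_2(y)$ for all $s\le T$ and all $y$. To obtain bounds independent of $L$, we use the following local estimate.

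\begin{lemma}\label{L:tail}
Let $s$ be a finite stopping time and let $y$ be $\F_s$-measurable. Then $\P(\sigma(s,y)\le t\mid\F_s)\lesssim t^2$.
\end{lemma}

\begin{proof}
By independence, we may assume that $s=0$ and that $y$ is deterministic. We may also assume $t\le1$. For $1\le j\le4$, the derivative $D^j\phi$ solves a linear SDE. Its coefficient is $\nabla\psi_k(\phi)$, and its inhomogeneity consists of terms $D^i\psi_k(\phi)$, $i\le j$, multiplied by polynomials in lower derivatives of $\phi$. The Burkholder--Davis--Gundy and Gronwall inequalities and \eqref{A2} bound all moments of $D^j\phi$ by induction on $j$. They then give
\[
\E\sup_{r\le t}|D^j(\phi_r-\id)(x)|^4\lesssim t^2,\qquad 0\le j\le4,\quad x\in\R^d .
\]
Integrate over $B_2(y)$, and use the embedding $W^{4,4}(B_2)\subset C^3(B_2)$ and Markov's inequality.
\end{proof}

\section{Pathwise (in)equalities for the randomly localized mass and entropy}\label{S:ineq}

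On the set $\{w>0\}$ we write
\[
\mathsf e(w)=w^{3/4}|D^2w|^2+w^{-5/4}|\nabla w|^4 .
\]
Integrals that involve derivatives of $u$ are taken over $\{u>0\}$. By Definition \ref{D:sol}(i), for a.e.\ $t$ the function $u(t)$ belongs to $W^{1,4}(\T^d)\subset C(\T^d)$ and to $H^2_{\rm loc}(\{u(t)>0\})$. Moreover,
\begin{equation}\label{finite}
\int_0^T\!\!\int\mathsf e(u)+u^{11/4}<\infty\qquad\text{almost surely}.
\end{equation}
At such times, Lemma \ref{L:ibp} applied to the field $u^2\Delta\vp\,\nabla u+2u(\nabla u\cdot\nabla\vp)\nabla u-u|\nabla u|^2\nabla\vp$ gives
\begin{equation}\label{N2}
\cN(u,\vp)=-\int\Delta u\,\diver(u^2\nabla\vp).
\end{equation}
The right-hand side is continuous in $\vp\in H^2$. We use it to define $\cN(u,\vp)$ whenever its integrand is integrable.

Given a starting time $s$, we define for $t\in[s,T]$
\[
v(t)=(u(t)\circ\phi_{s,t})\det D\phi_{s,t},\qquad V(t)=v(t)\circ\phi_{s,t}^{-1}.
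\]
Thus $v(s)=u(s)$ and $u=aV$, with $a=\det D\phi_{s,t}^{-1}$. Since $a$ is positive and $C^2$ in space, \eqref{finite} also holds for $V$.

\begin{lemma}\label{L:mass}
Almost surely, for all $0\le s\le t\le T$ and all $\vp\in H^2(\T^d)$,
\begin{equation}\label{mass}
\int\vp\,v(t)-\int\vp\,u(s)=\int_s^t\cN\big(u(r),\vp\circ\phi_{s,r}^{-1}\big)\,\d r .
\end{equation}
In particular, $\int u(t)=m$ and $\partial_tv\in L^2(s,T;H^{-2})$.
\end{lemma}

\begin{proof}
Let $s=0$, let $\vp$ be smooth, and put $\eta=\vp\circ\phi_t^{-1}$. Let $P_n$ be the projection onto the Fourier modes of order at most $n$. The scalar It\^o product rule, Definition \ref{D:sol}(iii) and \eqref{sTE} give
\begin{align*}
\d\!\int uP_n\eta={}&\Big(\cN(u,P_n\eta)+Q(0)\!\int uP_n\Delta\eta+\sum_k\int\nabla(\psi_ku)\cdot P_n(\psi_k\nabla\eta)\Big)\d t\\
&+\sum_k\Big(\int u\big(\psi_kP_n\nabla\eta-P_n(\psi_k\nabla\eta)\big)\Big)\cdot\d\beta_k .
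\end{align*}
We have $\eta\in C([0,T];H^2)$, $u\in L^\infty(0,T;H^1)$ and $\sum_k\|\psi_k\|_{C^1}^2<\infty$. So the quadratic variation of the last term tends to zero as $n\to\infty$. The second and third terms converge to $Q(0)\int u\Delta\eta$ and $Q(0)\int\nabla u\cdot\nabla\eta$, which cancel. The first term converges by Definition \ref{D:sol}(ii). Since $\int u\eta=\int\vp v$, this proves \eqref{mass} for $s=0$.

Composition with $\phi_r^{-1}$ is bounded on $H^2$, uniformly in $r\le T$. By density, the identity therefore holds for all $\vp\in H^2$ outside a single null set. For general $s$, apply it to $\vp\circ\phi_s$ at the times $s$ and $t$, and subtract.
\end{proof}

All further arguments in this section are pathwise. We call $F\in C([0,\infty))\cap C^\infty((0,\infty))$ an \emph{entropy} if
\[
F(0)=0,\qquad F'>0>F'',\qquad \sup_{z>0}z^{j-3/4}|F^{(j)}(z)|<\infty\quad\text{for }1\le j\le4 .
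\]

\begin{lemma}\label{L:renorm}
Let $F$ be an entropy, let $0\le\vp\in C^2(\T^d)$, and put $\eta(r)=\vp\circ\phi_{s,r}^{-1}$. Then
\[
\int\vp F(v(t))-\int\vp F(u(s))=\int_s^t\cN\big(u,\eta F'(V)\big)\,\d r .
\]
\end{lemma}

\begin{proof}
Choose $\chi_n\in C_c^\infty((0,\infty);[0,1])$ with $\chi_n=1$ on $[1/n,n]$ and $|z\chi_n'(z)|\le C$. Define $F_n$ by $F_n(0)=0$ and $F_n'(z)=-\int_z^\infty\chi_nF''$. Then $F_n$ is concave, and $F_n'$ is constant near zero and vanishes for large $z$.

Hence $F_n'(V)$ is a smooth function of $V^{11/8}$ whose derivative has compact support in $(0,\infty)$. By Definition \ref{D:sol}(i), it follows that $\vp F_n'(v)\in L^2(s,T;H^2)$. Lemmas \ref{L:mass} and \ref{L:chain} now give the claimed identity for $F_n$.

The functions $F_n$ and their first three derivatives converge pointwise to those of $F$. Also $z^j|F_n^{(j)}|\le C_Fz^{3/4}$ for $0\le j\le3$, uniformly in $n$. So the integrand of $\cN(u,\eta F_n'(V))$ in \eqref{N2} is bounded by a random multiple of $\mathsf e(u)+u^{11/4}$. We conclude by \eqref{finite} and dominated convergence.
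\end{proof}

\begin{lemma}\label{L:entropy}
Let $F$ be an entropy for which $h(z)=-z^2F''(z)$ satisfies $h''<0$, and put
\[
H=\frac{(h+zF')^2}{h}+\frac{(h')^2}{|h''|}.
\]
Suppose that the flow is tame on $[s,t]\times B$. Let $\vp\in C_c^2(B;[0,1])$ satisfy $|D^j\vp|\lesssim\delta^{-j}$ for $j=1,2$, where $\delta\le1$. Put $\zeta(r)=\vp\circ\phi_{s,r}^{-1}$. Then, with constants independent of $F$,
\begin{align*}
\int\vp^4F(v(t))-\int\vp^4F(u(s))\ge{}&c\int_s^t\!\!\int\zeta^4\big(h(V)|D^2V|^2+|h''(V)||\nabla V|^4\big)\\
&-C\int_s^t\!\!\int_{\{\zeta>0\}}H(V)\Big(\frac{\zeta^2|\nabla V|^2}{\delta^2}+\frac{V^2}{\delta^4}\Big).
\end{align*}
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:renorm} with $\vp^4$ and estimate the right-hand side at a fixed time. We omit the argument $V$ of $h$ and $F$, and put $\bar h=h+VF'$ and $G=\zeta|\nabla V|/\delta+V/\delta^2$. Since $u=aV$,
\[
\cN(u,\zeta^4F')=\int\Delta(aV)\,\diver\big(a^2\zeta^4h\nabla V-a^2V^2F'\,\nabla\zeta^4\big).
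\]
By \eqref{tame} and the identity $(z^2F')'=2zF'-h$, the divergence equals
\[
a^2\zeta^4\diver(h\nabla V)+O(\zeta^2\bar hG).
\]
Moreover, $\zeta|\Delta(aV)-a\Delta V|\lesssim G$. With $\omega=a^3\zeta^4$, we obtain
\[
\cN(u,\zeta^4F')=\int\omega\,\Delta V\diver(h\nabla V)+O(\mathcal E),\qquad
\mathcal E=\int_{\{\zeta>0\}}\zeta^2G\big(\bar h|D^2V|+|h'||\nabla V|^2\big)+\bar hG^2 .
\]
The field $Y=2h(\Delta V\nabla V-D^2V\nabla V)+h'|\nabla V|^2\nabla V$ satisfies, in $\{V>0\}$,
\[
\diver Y=2h\big(|\Delta V|^2-|D^2V|^2\big)+3h'|\nabla V|^2\Delta V+h''|\nabla V|^4 .
\]
This is a direct computation for smooth $V$, and it extends to $H^2_{\rm loc}$ by approximation. Both $\diver Y$ and $|Y||\nabla V|/V$ are bounded by a multiple of $\mathsf e(V)$. So Lemma \ref{L:ibp} applies to $\omega Y$ and gives
\[
3\int\omega\,\Delta V\diver(h\nabla V)=\int\omega\Big(h\big(|\Delta V|^2+2|D^2V|^2\big)-h''|\nabla V|^4\Big)-\int\nabla\omega\cdot Y .
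\]
The last integral is $O(\mathcal E)$, because $|\nabla\omega|\lesssim\zeta^3/\delta$. Finally, by Young's inequality and $\bar h\le\bar h^2/h$, the error $\mathcal E$ is bounded by an arbitrarily small multiple of $\int\zeta^4(h|D^2V|^2+|h''||\nabla V|^4)$ plus $C\int_{\{\zeta>0\}}HG^2$.
\end{proof}

For $F(z)=z^{3/4}$ we have $h\eqsim z^2|h''|\eqsim H\eqsim z^{3/4}$. Young's inequality absorbs the term $\zeta^2V^{3/4}|\nabla V|^2/\delta^2$. In the setting of Lemma \ref{L:entropy}, we therefore have
\begin{equation}\label{ent}
\int_s^t\!\!\int\zeta^4\,\mathsf e(V)\lesssim\int\vp^4v(t)^{3/4}+\delta^{-4}\int_s^t\!\!\int_{\{\zeta>0\}}V^{11/4}.
\end{equation}

\section{The proof of Theorem \ref{T:split}}\label{S:split}

We first prove three pathwise statements. The support does not recede relative to the flow. While the flow is tame, the support advances no faster than Tanner's law allows, and a small droplet spreads no slower.

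\begin{prop}\label{P:mono}
For $0\le s\le t\le T$ we have $\phi_{s,t}(\supp u(s))\subset\supp u(t)$.
\end{prop}

\begin{proof}
By the flow property, we may assume $t-s\le\delta_*$. For $\kappa\in(0,1/2)$, consider the entropy
\[
F_\kappa(z)=\frac z\kappa\log\Big(1+\frac\kappa z\Big)+\log\Big(1+\frac z\kappa\Big).
\]
It satisfies $F_\kappa'(z)=\kappa^{-1}\log(1+\kappa/z)$ and $h(z)=z/(z+\kappa)$. With $w=z/\kappa$,
\[
h\le1,\qquad\frac{(zF_\kappa')^2}{h}=w(1+w)\log^2\Big(1+\frac1w\Big)\le1,\qquad\frac{(h')^2}{|h''|}=\frac1{2(1+w)} .
\]
Hence $H\le5$ for every $\kappa$.

Let $\vp$ be a cut-off function supported in a ball of radius at most $1$. Since $V\in L^\infty(s,t;H^1)$, Lemma \ref{L:entropy} gives
\[
\int\vp^4F_\kappa(v(t))\ge\int\vp^4F_\kappa(u(s))-K,
\]
where $K<\infty$ is random but independent of $\kappa$. As $\kappa\to0$, the functions $F_\kappa(z)/\log(1/\kappa)$ converge to $\mathbf 1_{\{z>0\}}$, and they are bounded by $C(1+z)$. Therefore
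\[
\int_{\{v(t)>0\}}\vp^4\ge\int_{\{u(s)>0\}}\vp^4 .
\]
So $u(s)$ vanishes on every small ball on which $v(t)$ vanishes.
\end{proof}

\begin{prop}\label{P:upper}
There is $c_0>0$ with the following property. Let $R\le1$ and $s+\tau\le T$. Suppose that the flow is tame on $[s,s+\tau]\times B_{2R}(y)$, that $u(s)=0$ on $B_{2R}(y)$, and that $m^2\tau\le c_0R^{2d+4}$. Then $u(t)=0$ on $\phi_{s,t}(B_R(y))$ for all $t\in[s,s+\tau]$.
\end{prop}

\begin{proof}
Fix $y'\in B_R(y)$, and let all balls in this proof be centered at $y'$. For $r\le R$, let $\mathscr Q_r$ be the set of $(t,x)$ with $t\in[s,s+\tau]$ and $x\in\phi_{s,t}(B_r)$. Define
\[
M(r)=\sup_{t\in[s,s+\tau]}\int_{B_r}v(t),\qquad\theta(r)=\frac{\tau M(r)^2}{r^{2d+4}} .
\]
We claim that
\begin{equation}\label{decay}
\theta(r)\le1\quad\Longrightarrow\quad M(r/4)\le C\,\theta(r)^{1/15}M(r).
\end{equation}
To prove this, fix $r$ with $M(r)>0$ and $\theta=\theta(r)\le1$. Put $\mu=M(r)/r^d$ and
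\[
\mathscr D(r')=\frac1{r^d\mu^{3/4}}\iint_{\mathscr Q_{r'}}\mathsf e(V),\qquad r'\in[r/2,r].
\]
This quantity is finite by \eqref{finite}.

\emph{Interpolation.} Let $p=7/4+4/d$, so that $p\ge15/4$. The Gagliardo--Nirenberg inequality for $v^{11/16}$ bounds its $L^\infty$-norm in terms of its $W^{1,4}$- and $L^{16/11}$-norms. It reads
\[
\|v\|_{L^\infty(B_{r'})}^p\lesssim M(r)^{4/d-1}\int_{B_{r'}}v^{-5/4}|\nabla v|^4+\mu^p .
\]
We integrate in time and use $\tau=\theta r^4\mu^{-2}$ to get
\[
\int_s^{s+\tau}\|v\|^p_{L^\infty(B_{r'})}\lesssim r^4\mu^{p-2}\big(1+\mathscr D(r')\big).
\]
For $0<q<p$ we have $\int_{B_{r'}}v^{1+q}\le M(r)\|v\|^q_{L^\infty(B_{r'})}$. H\"older's inequality in time then yields
\begin{equation}\label{interp}
\iint_{\mathscr Q_{r'}}V^{1+q}\lesssim r^{d+4}\mu^{q-1}\,\theta^{1-q/p}\big(1+\mathscr D(r')\big)^{q/p}.
\end{equation}

\emph{The mass controls the dissipation.} Let $r_j=(1-2^{-j-1})r$. We use \eqref{ent} with a cut-off between $B_{r_j}$ and $B_{r_{j+1}}$, so that $\delta\eqsim2^{-j}r$. By Jensen's inequality, $\int_{B_r}v^{3/4}\lesssim r^d\mu^{3/4}$. Together with \eqref{interp} for $q=7/4$, this gives
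\[
1+\mathscr D(r_j)\le C\,16^j\big(1+\mathscr D(r_{j+1})\big)^{\vartheta},\qquad\vartheta=\frac7{4p}<1 .
\]
Since $\mathscr D(r_j)\le\mathscr D(r)<\infty$, we can iterate and obtain
\[
1+\mathscr D(r/2)\le\prod_{j\ge0}(C\,16^j)^{\vartheta^j}\lesssim1 .
\]

\emph{The influx of mass.} Let $\vp$ be a cut-off between $B_{r/4}$ and $B_{r/2}$, and put $\zeta=\vp\circ\phi_{s,t}^{-1}$. Set $E=|D^2V|+|\nabla V|^2/V+V/r^2$. By \eqref{tame},
\[
|\Delta u|\lesssim E,\qquad|\diver(u^2\nabla\zeta)|\lesssim r^{-1}V^{3/2}E^{1/2}.
\]
Because $\vp u(s)=0$, the identities \eqref{mass} and \eqref{N2} and H\"older's inequality give
\[
M(r/4)\lesssim\frac1r\iint_{\mathscr Q_{r/2}}V^{3/2}E^{3/2}\le\frac1r\Big(\iint_{\mathscr Q_{r/2}}V^{3/4}E^2\Big)^{3/4}\Big(\iint_{\mathscr Q_{r/2}}V^{15/4}\Big)^{1/4}.
\]
We have $V^{3/4}E^2\lesssim\mathsf e(V)+r^{-4}V^{11/4}$. So the first integral on the right is at most $Cr^d\mu^{3/4}$, by the previous step and \eqref{interp} with $q=7/4$. By \eqref{interp} with $q=11/4$, the second is at most $Cr^{d+4}\mu^{7/4}\theta^{4/15}$. This proves \eqref{decay}.

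\emph{Conclusion.} Choose $c_0\le1$ so that $Cc_0^{1/15}\le4^{-d-2}$, with $C$ from \eqref{decay}. If $\theta(r)\le c_0$, then $M(r/4)\le4^{-d-2}M(r)$, and hence $\theta(r/4)\le c_0$. By assumption, $\theta(R)\le c_0$. It follows that $M(4^{-j}R)\le4^{-(d+2)j}m$ for all $j$. So, for every $t$, the averages of $v(t)$ over $B_{4^{-j}R}(y')$ tend to zero. As $y'\in B_R(y)$ was arbitrary, Lebesgue's differentiation theorem shows that $v(t)=0$ a.e.\ on $B_R(y)$.
\end{proof}

\begin{prop}\label{P:lower}
There are $R_0\in(0,1]$ and $C_0<\infty$ with the following property. Let $R\le R_0$ and $s+\tau\le T$, and suppose that the flow is tame on $[s,s+\tau]\times B_2(y)$. If $\supp u(s+\tau)\subset\phi_{s,s+\tau}(B_R(y))$, then $m^2\tau\le C_0R^{2d+4}$.
\end{prop}

\begin{proof}
By Proposition \ref{P:mono}, $v(t)$ is supported in $B_R(y)$ for all $t\in[s,s+\tau]$. Apply Poincar\'e's inequality to $v^{11/16}$. Then use \eqref{ent} with $\delta=1$ and a cut-off equal to $1$ on $B_1(y)$. This gives
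\[
R^{-4}\iint v^{11/4}\lesssim\iint\mathsf e(V)\lesssim\int v(s+\tau)^{3/4}+\iint v^{11/4}.
\]
If $R_0$ is small, the last term can be absorbed. By Jensen's inequality, $\int v^{11/4}\gtrsim m^{11/4}R^{-7d/4}$ and $\int v^{3/4}\lesssim m^{3/4}R^{d/4}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:split}]
\emph{Ad (i).} Monotonicity is Proposition \ref{P:mono}. Let $t-s\le\delta_*$ be so small that $R=(m^2(t-s)/c_0)^\nu\le1$. By Proposition \ref{P:upper}, the set $\phi_{s,t}^{-1}(\supp u(t))$ lies within distance $2R$ of $\supp u(s)$. The maps $\phi_s^{-1}$ are uniformly Lipschitz, so H\"older continuity follows.

Suppose that $S_t$ is the union of two non-empty compact sets $K_1$ and $K_2$ at distance $\varrho>0$. Since $S_0$ is connected, we may assume $S_0\subset K_1$. Choose a partition $(t_i)$ of $[0,t]$ along which $S$ moves by less than $\varrho$ in each step. As $S_{t_i}\subset S_t$, induction gives $S_{t_i}\subset K_1$ for all $i$. This is a contradiction, so $S_t$ is connected.

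\emph{Ad (ii).} By (i), until $S_t$ covers $\T^1$ it is the image of an interval $[Y_t^-,Y_t^+]$ that contains $[Y_0^-,Y_0^+]$. The processes $Y^+$ and $-Y^-$ are continuous, adapted and non-decreasing. If the covering time is at most $T$, then $Y^+-Y^-$ tends to $L$ at that time, and we keep $Y^\pm$ constant afterwards.

Put $X_t^\pm=\phi_t(Y_t^\pm)$. Since $Y^\pm$ has bounded variation, the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Kunita} gives the stated decomposition, with
\begin{equation}\label{Apm}
A_t^\pm=\int_0^t\partial_x\phi_r(Y_r^\pm)\,|\d Y_r^\pm| .
\end{equation}
This completes the proof.
\end{proof}

Using Lemma \ref{L:tail}, we now fix $\delta_0\in(0,1]$, depending only on $\Lambda$, such that
\begin{equation}\label{delta0}
\P(\sigma(s,y)\le\delta_0\mid\F_s)\le\tfrac14,\qquad(\Lambda^2\delta_0/c_0)^\nu\le\tfrac12 .
\end{equation}

\begin{col}\label{C:escape}
There is $c_1>0$ such that, for $\delta\in(0,\delta_0]$ and $0\le s\le T-\delta$,
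\[
\P\big(\ell_{s+\delta}\ge c_1\eps\delta^\nu\mid\F_s\big)\ge\tfrac12 .
\]
Moreover, $c_1\eps\le1/2$.
\end{col}

\begin{proof}
Let $R=2c_1\eps\delta^\nu$. We take $c_1$ so small that $2c_1\eps\le R_0$ and $C_0R^{2d+4}<m^2\delta$. Choose an $\F_s$-measurable point $y\in\supp u(s)$. With conditional probability at least $1/2$, the flow is tame on $[s,s+\delta]\times B_2(y)$.

On this event, consider the set $\phi_{s,s+\delta}^{-1}(\supp u(s+\delta))$. It is connected and contains $y$. By Proposition \ref{P:lower}, it is not contained in $B_R(y)$. Hence it contains a point at distance exactly $R$ from $y$. The images of these two points are at distance at least $R/2$.
\end{proof}

\section{The proof of Theorem \ref{T:1d}}\label{S:1d}

Let $d=1$ and $A=A^++A^-$. By Theorem \ref{T:split},
\begin{equation}\label{width}
\ell_t=\ell_0+\mathcal M_t+A_t,\qquad\d\langle\mathcal M\rangle_t=2\big(Q(0)-Q(\ell_t)\big)\,\d t,
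\end{equation}
where $\mathcal M$ is a continuous, square-integrable martingale. In particular, $\ell$ is a bounded submartingale. We first bound the growth of $A$.

\begin{lemma}\label{L:A}
For stopping times $\tau\le\tau'\le T$ and $\delta\in(0,\delta_0]$,
\[
\E[A_{\tau'}-A_\tau]\lesssim\eps\,\delta^{1/6}\big(1+\delta^{-1}\E[\tau'-\tau]\big).
\]
\end{lemma}

\begin{proof}
Put $\varrho=(m^2\delta/c_0)^{1/6}$, so that $\varrho\le1/2$ by \eqref{delta0}. Let $s_0=\tau$ and
\[
s_{j+1}=s_j+\min\big\{\delta,\ \sigma(s_j,X^+_{s_j\wedge T}),\ \sigma(s_j,X^-_{s_j\wedge T})\big\}.
\]
Fix $j$ with $s_j<T$. For $t\in[s_j,s_{j+1}\wedge T]$, put $Z_t^\pm=\phi_{s_j}(Y_t^\pm)$. These monotone processes start at $X_{s_j}^\pm$. By \eqref{Apm} and the chain rule,
\[
\d A^\pm_t=\partial_x\phi_{s_j,t}(Z_t^\pm)\,|\d Z_t^\pm| .
\]

We claim that $Z^\pm$ moves by at most $4\varrho$. If $L-\ell_{s_j}\le4\varrho$, this holds because $Z^+-Z^-\le L$. Otherwise, $u(s_j)$ vanishes on $B_{2\varrho}(y)$ for $y=X_{s_j}^++2\varrho$, and this interval lies in $B_2(X^+_{s_j})$. Proposition \ref{P:upper} then shows that $Z^+$ does not enter $B_\varrho(y)$. The argument for $Z^-$ is symmetric.

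Since $4\varrho\le2$, tameness gives $\partial_x\phi_{s_j,t}(Z_t^\pm)\le3/2$. So $A$ grows by at most $12\varrho$ in each step.

Let $n$ be the number of indices $j$ with $s_j<\tau'$. By \eqref{delta0}, we have $\E[s_{j+1}-s_j\mid\F_{s_j}]\ge\delta/2$. Therefore
\[
\frac\delta2\,\E n\le\E\sum_j\mathbf 1_{\{s_j<\tau'\}}(s_{j+1}-s_j)\le\E[\tau'-\tau]+\delta .
\]
Since $A_{\tau'}-A_\tau\le12\varrho\,n$, the lemma follows.
\end{proof}

Next we bound the time needed to reach a given width.

\begin{lemma}\label{L:hit}
For $0<R\le L/2$ we have $\E[\tau_R\wedge T]\le C_1(1+R/\eps+R^2)$, where $C_1\ge1$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
We may assume $\ell_0<R$ and $T>\delta_0$. Put $\tau=\tau_R\wedge T$ and $r_*=\frac14c_1\eps\delta_0^{1/6}$, so that $r_*\eqsim\eps$. On $[0,\tau]$ we have $\ell\le R$, and hence $\E A_\tau\le R$ by \eqref{width}.

\emph{The time spent below $r_*$.} For $s\le T-\delta_0$, Corollary \ref{C:escape} gives $\E[\ell_{s+\delta_0}\mid\F_s]\ge2r_*$. By \eqref{width},
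\[
\E[A_{s+\delta_0}-A_s\mid\F_s]\ge r_*\qquad\text{on }\{\ell_s\le r_*\}.
\]
Let $\bar\tau=\tau\wedge(T-\delta_0)$. We integrate over $s<\bar\tau$ and use that $A$ is non-decreasing:
\[
r_*\,\E\int_0^{\bar\tau}\mathbf 1_{\{\ell_s\le r_*\}}\,\d s\le\E\int_0^{\bar\tau}(A_{s+\delta_0}-A_s)\,\d s\le\delta_0\,\E A_{\bar\tau+\delta_0}\lesssim R+\eps .
\]
The last step uses Lemma \ref{L:A} on $[\bar\tau,\bar\tau+\delta_0]$. Since $\tau-\bar\tau\le1$, we obtain
\[
\E\int_0^\tau\mathbf 1_{\{\ell_s\le r_*\}}\,\d s\lesssim1+R/\eps .
\]

\emph{The time spent above $r_*$.} Define $f$ by $f(0)=f'(0)=0$ and $f''(z)=1+(z+r_*)^{-2}$. Then $f'\ge0$ and $f(z)\le z^2/2+z/r_*$. By \eqref{A3},
\[
f''(z)\big(Q(0)-Q(z)\big)\ge\frac1{4\Lambda}\qquad\text{for }r_*\le z\le L/2 .
\]
We apply It\^o's formula to $f(\ell)$ and drop the non-negative term $\int f'(\ell)\,\d A$. This gives
\[
\frac1{4\Lambda}\,\E\int_0^\tau\mathbf 1_{\{\ell_s>r_*\}}\,\d s\le\E f(\ell_\tau)\le\frac{R^2}2+\frac R{r_*}.
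\]
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1d}]
By \eqref{width}, $\E\ell_t=\ell_0+\E A_t$. Lemma \ref{L:A} with $\delta=t\wedge\delta_0$ gives $\E A_t\lesssim\eps(t^{1/6}+t)$. Together with $\ell_t\le L$, this is the upper bound in \eqref{law1}. Doob's inequality then gives the second bound in \eqref{hit}. The first bound in \eqref{hit} follows from Lemma \ref{L:hit} and Markov's inequality.

For the lower bound in \eqref{law1}, note that $\E\ell_t$ is non-decreasing. In particular, $\E\ell_t\ge\ell_0$. If $t\le6C_1$, then Corollary \ref{C:escape} gives
\[
\E\ell_t\ge\E\ell_{t\wedge\delta_0}\gtrsim\eps(t\wedge\delta_0)^{1/6}\gtrsim\eps(t^{1/6}+t).
\]
If $t>6C_1$, put
\[
R=\min\Big\{\frac{\eps t}{6C_1},\ \Big(\frac t{6C_1}\Big)^{1/2},\ \frac L2\Big\}.
\]
Lemma \ref{L:hit} shows that $\P(\tau_R\le t)\ge1/2$. Since $\ell$ is a submartingale, $\E\ell_t\ge\E\ell_{t\wedge\tau_R}\ge R/2$. In this range of times we also have $\eps t^{1/6}\lesssim\min\{\eps t,\sqrt t\}$, which completes the proof.
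\end{proof}

\section{The proof of Theorem \ref{T:2d}}\label{S:2d}

Let $d=2$, $m\ge\Lambda^{-1}$ and $\ell_0\le\Lambda$. We prove the upper and lower bounds separately.

\begin{lemma}\label{L:2up}
There is $\lambda<\infty$, depending only on $\Lambda$, such that $\P(\ell_t>\Lambda+2\varrho)\lesssim e^{\lambda t-\varrho/2}$ for all $t\in[0,T]$ and $\varrho\ge0$.
\end{lemma}

\begin{proof}
For $z\in\T^2$ and $r>0$, define the stopping time
\[
\Theta_r(z)=\inf\Big\{t\in[0,T]:\int_{B_r(z)}u(t)>0\Big\},\qquad\inf\emptyset=\infty .
\]
Write $\Delta(z)=\dist(z,\supp u_0)$. Let $\Delta(z)\ge2$ and $s=\Theta_2(z)<\infty$. By continuity, $u(s)=0$ on $B_2(z)$.

Apply Proposition \ref{P:upper} with $R=1$. It shows that $u(t)$ vanishes on $\phi_{s,t}(B_1(z))$ as long as $t-s\le\delta_0\wedge\sigma(s,z)$. This set contains $B_{1/2}(z)$. Indeed, for $x\in B_{1/2}(z)$, the map $y\mapsto x+y-\phi_{s,t}(y)$ is a contraction of $\overline{B_1(z)}$ into $B_1(z)$, and its fixed point is a preimage of $x$. Thus
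\[
\Theta_{1/2}(z)\ge s+\delta_0\wedge\sigma(s,z).
\]

The ball $B_2(z)$ is covered by an absolute number $n_0$ of balls $B_{1/2}(z_i)$ with $|z_i-z|\le2$. So $s\ge\min_i\Theta_{1/2}(z_i)$. By Lemma \ref{L:tail}, we can choose $\lambda$ so large that
\[
\E\big[e^{-\lambda(\delta_0\wedge\sigma(s,z))}\mid\F_s\big]\le e^{-2}/n_0\qquad\text{on }\{s<\infty\}.
\]
The function $w(z)=\E\,e^{-\lambda\Theta_{1/2}(z)}$ then satisfies
\[
w(z)\le e^{-2}\sup_{|z'-z|\le2}w(z')\qquad\text{whenever }\Delta(z)\ge2 .
\]
Iterating and using $w\le1$, we get $w(z)\le e^{2-\Delta(z)}$. Hence $\P(\Theta_{1/2}(z)\le t)\le e^{2+\lambda t-\Delta(z)}$.

If $\ell_t>\Lambda+2\varrho$, then $\supp u(t)$ contains a point at distance more than $\varrho$ from $\supp u_0$. This point lies in $B_{1/2}(z)$ for some $z$ in a fixed maximal $\frac12$-separated subset of $\T^2$. That subset has at most $C(k+1)^2$ points with $\Delta(z)\le k$. A union bound finishes the proof.
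\end{proof}

\begin{lemma}\label{L:2low}
There is $c_2>0$ such that $\P(\ell_t<c_2n)\lesssim1/n$ for all $t\le T$ and all integers $n$ with $1\le n\le c_2(t\wedge L)$.
\end{lemma}

\begin{proof}
Put $r=\frac12c_1\eps\delta_0^{1/8}$. Then $r\eqsim1$ and $r\le1/4$. Upper indices denote coordinates in $\R^2$.

\emph{Overtaking.} Let $x,y\in\R^2$ with $|x-y|=r$, and put $Z_t=\phi_t(y)-\phi_t(x)$. This is a martingale with
\[
\d\langle Z^i,Z^j\rangle=2\big(Q(0)-Q(Z)\big)\,\delta_{ij}\,\d t .
\]
So $Z$ is a time-changed planar Brownian motion. By \eqref{A3}, its clock runs at rate at least $c$ while $Z$ is in the annulus $\{r/2<|z|<2r\}$.

A planar Brownian motion started on the circle $\{|z|=r\}$ reaches $\{z^1\ge r/2\}$ before time $c\delta_0$, without leaving the annulus, with probability at least $c'>0$. This bound is uniform in the starting point, by the support theorem and compactness. Since $(Z^1)_+$ is a submartingale, we get
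\begin{equation}\label{gain}
\E(Z^1_{\delta_0})_+\ge c'r/2\gtrsim1,\qquad\E|Z_{\delta_0}|^2\lesssim1 .
\end{equation}

\emph{Following the leading point.} Take $c_2\le1/2$, so that $2n\delta_0\le t$. For $0\le j\le n$, let $s_j=t-2(n-j)\delta_0$ and $s_j'=s_j+\delta_0$. We construct $\F_{s_j}$-measurable points $x_j\in\R^2$ in the periodic lift of $\supp u(s_j)$, starting from an arbitrary such point $x_0$.

Given $x_j$, put $x_j'=\phi_{s_j,s_j'}(x_j)$. This point lies in $\supp u(s_j')$ by Proposition \ref{P:mono}. If $\ell_{s_j'}\ge2r$, then the support, being connected, contains a point $y_j'$ with $|y_j'-x_j'|=r$. Otherwise we set $y_j'=x_j'$. Let $x_{j+1}$ be whichever of $\phi_{s_j',s_{j+1}}(x_j')$ and $\phi_{s_j',s_{j+1}}(y_j')$ has the larger first coordinate. It lies in $\supp u(s_{j+1})$, again by Proposition \ref{P:mono}. Then
\[
x_{j+1}^1-x_j^1=\big(\phi^1_{s_j,s_{j+1}}(x_j)-x_j^1\big)+\gamma_j,\qquad
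\gamma_j=\big(\phi^1_{s_j',s_{j+1}}(y_j')-\phi^1_{s_j',s_{j+1}}(x_j')\big)_+ .
\]
Given $\F_{s_j}$, the first term is centered and has variance $2\delta_0Q(0)$. By Corollary \ref{C:escape} and \eqref{gain},
\[
\E[\gamma_j\mid\F_{s_j}]\eqsim1,\qquad\E[\gamma_j^2\mid\F_{s_j}]\lesssim1 .
\]

We compare $x_n$ with the passive point $\phi_{s_0,t}(x_0)$, which also lies in $\supp u(t)$. The difference $\Xi=x_n^1-\phi^1_{s_0,t}(x_0)$ equals $\sum_{j<n}\E[\gamma_j\mid\F_{s_j}]$ plus a centered random variable of variance at most $Cn$. By Chebyshev's inequality, there are $c_3,C_3>0$ such that
\[
\P(c_3n\le\Xi\le C_3n)\ge1-C/n .
\]
Choose $c_2\le\min\{c_3,1/(2C_3)\}$. On the above event we then have $\Xi\le L/2$. So the two points are at distance at least $\Xi\ge c_2n$ in $\T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2d}]
Lemma \ref{L:2up} gives $\E\ell_t\lesssim t$ and $\P(\ell_t>Ct)\lesssim e^{-t}$ for $t\ge1$. Together with $\ell_t\le L$, these are the upper bounds.

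If $t\wedge L$ exceeds a sufficiently large constant, both lower bounds follow from Lemma \ref{L:2low} with $n=\lfloor c_2(t\wedge L)\rfloor$. Otherwise, the bound on the probability is trivial for large $C$, and $\E\ell_t\gtrsim1$ by Corollary \ref{C:escape} with $s=t-\delta_0$.
\end{proof}

\appendix

\section{Integration by parts and a chain rule}

\begin{lemma}\label{L:ibp}
Let $0\le w\in W^{1,4}(\T^d)$ and $U=\{w>0\}$. Suppose that $Y\in L^{4/3}_{\rm loc}(U;\R^d)$, that $\diver Y\in L^1(U)$, and that $|Y||\nabla w|/w\in L^1(U)$. Then $\int_U\diver Y=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The function $\chi(w/\kappa)$ is continuous, belongs to $W^{1,4}$ and has compact support in $U$. By mollification, it is an admissible test function for $\diver Y$. Hence
\[
\Big|\int_U\chi(w/\kappa)\diver Y\Big|\le C\int_{\{\kappa\le w\le2\kappa\}}\frac{|Y||\nabla w|}{w}.
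\]
Now let $\kappa\to0$ and use dominated convergence on both sides.
\end{proof}

The next lemma is a standard convexity argument, cf.\ \cite{AL}.

\begin{lemma}\label{L:chain}
Let $0\le v\in C([s,T];L^2)$ with $\partial_tv\in L^2(s,T;H^{-2})$. Let $F$ be concave and $C^1$ on $[0,\infty)$, with bounded derivative. Let $\vp\ge0$ be bounded, and suppose that $\xi=\vp F'(v)\in L^2(s,T;H^2)$. Then, for all $t\in[s,T]$,
\[
\int\vp F(v(t))-\int\vp F(v(s))=\int_s^t\langle\partial_tv,\xi\rangle\,\d r .
\]
\end{lemma}

\begin{proof}
By continuity, it suffices to treat $t<T$. For small $\kappa>0$, concavity gives
\[
\big\langle v(r+\kappa)-v(r),\xi(r+\kappa)\big\rangle\le\int\vp\big(F(v(r+\kappa))-F(v(r))\big)\le\big\langle v(r+\kappa)-v(r),\xi(r)\big\rangle .
\]
Divide by $\kappa$ and integrate over $r\in(s,t)$. As $\kappa\to0$, the difference quotients of $v$ converge to $\partial_tv$ in $L^2(s,t;H^{-2})$, and $\xi(\cdot+\kappa)$ converges to $\xi$ in $L^2(s,t;H^2)$. The middle term converges to the left-hand side of the claim, because $r\mapsto\int\vp F(v(r))$ is continuous.
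\end{proof}

\end{document}
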